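\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fav}{\mathsf{Fav}}
\newcommand{\low}{\mathsf{Low}}
\newcommand{\notouch}{\mathsf{NoTouch}}

\title{Brownian structure in regular line ensembles by exchange of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

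\begin{document}

\begin{abstract}
Calvert, Hammond and Hegde proved that an event of small probability $\eps$ for Brownian motion on a compact interval has probability at most $\eps\exp\{O(1)(\log\eps^{-1})^{5/6}\}$ for the increment of the parabolic Airy$_2$ process. They proved the same for each curve of any regular Brownian Gibbs ensemble, a class which contains the ensembles of Brownian last passage percolation. We give a short proof of the general theorem, for the whole of its range of parameters and with smaller constants.

We replace the increment of the curve by another path, and lift the curves just enough to keep them ordered. The cost is a ratio of Gaussian densities, and no probability of non-intersection with the lower curve has to be estimated. Beyond the definition of a regular ensemble, the proof uses only standard facts about Brownian motion and the monotonicity of avoiding bridges in their boundary data.
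\end{abstract}

\maketitle

\section{Introduction}

\subsection{Locally Brownian nature of the Airy$_2$ process}

The Airy$_2$ process $\A$ of Pr\"ahofer and Spohn \cite{PS} governs the late-time profile of growth from a single point in the Kardar-Parisi-Zhang (KPZ) universality class. The process $2^{-1/2}(\A(x)-x^2)$ follows a parabola on large scales and resembles standard Brownian motion on unit scales. For many purposes one needs to know how much more probable a rare Brownian event can be for this process. The following answer is due to Calvert, Hammond and Hegde \cite[Theorem 1.1]{CHH}, who have $d$ where we have $d^{1/2}$.

Write $\CC$ for the space of continuous functions on $[-d,d]$ that vanish at $-d$, and $\B$ for the law on $\CC$ of standard Brownian motion.

\begin{theorem}\label{t.airy}
Let $\LL(x)=2^{-1/2}(\A(x)-x^2)$. There is an absolute constant $G$ with the following property. If $d\ge1$ and $A\subseteq\CC$ is a Borel set with $0<\eps:=\B(A)<\exp\{-(24d)^3\}$, then
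\[
\PP\big(\LL(\cdot)-\LL(-d)\in A\big)\le\eps\exp\big\{G\,d^{1/2}(\log\eps^{-1})^{5/6}\big\}.
\]
\end{theorem}

The main result of \cite{CHH}, Theorem 3.11 there, is more general. It treats the $k$th curve of any \emph{regular} ensemble, that is, of a Brownian Gibbs ensemble whose top curve has one-point tail bounds about a parabola. This generality is what makes the comparison available in Brownian last passage percolation before any limit is taken. We prove that result as Theorem~\ref{t.chh}.

\subsection{Pertinent earlier work}

Corwin and Hammond \cite{CH14} established the Brownian Gibbs property of the parabolic Airy line ensemble, and deduced that its increments are locally absolutely continuous with respect to Brownian motion. Hammond \cite{H} obtained the exponent $5/6$ in a comparison with Brownian \emph{bridge}. His tool was the jump ensemble, a system of bridges conditioned to pass above a coarse version of the lower curve; Wu \cite{Wu} adapted it to the KPZ line ensemble. The proof in \cite{CHH} takes Hammond's estimates on the jump ensemble as input, and adds a case-by-case analysis of a two-point density of that ensemble.

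The closest later work, and the shortest earlier route to a bound like Theorem~\ref{t.airy} that we know, is Dauvergne's \cite{D}. He shows that the increments of the parabolic Airy line ensemble have a \emph{bounded} density with respect to Wiener measure, and finds its asymptotics. For that ensemble this is a stronger conclusion than ours, and we do not recover it. His proof constructs an auxiliary ensemble in which non-intersection is switched off on a window, and then derives tail bounds for its values at the ends of the window. It uses tail estimates for all the Airy points, including the sharp constant in the upper tail, and its results are stated for the Airy line ensemble rather than for regular ensembles. Comparisons for general initial data, which we do not discuss, are the subject of \cite{TS}.

\subsection{Method of proof}

Given their boundary data on an interval $[a,b]\supset[-d,d]$, the top $k$ curves are Brownian bridges conditioned to avoid each other and curve $k+1$. The probability of this avoidance may be very small, and the earlier proofs work hard to control it, or a conditional version of it. We instead compare the density of the increment of curve $k$ at two paths $\omega$ and $\omega'$, so that the normalising constant cancels.

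Suppose that $\omega$ and $\omega'$ differ by at most $h$. Replace $\omega$ by $\omega'$ on $[-d,d]$, raise curve $k$ by $h$, and raise the curves above it by $2h$. Let these displacements fall linearly to zero at $a$ and $b$. The curves still avoid each other and curve $k+1$, whatever the shape of the latter. If $|a|$ and $b$ are of order $T$, and the curves at $a$ and $b$ are at most $O(T^2)$ below their heights at $\pm d$, then the operation costs a factor $\exp\{O(Th+h^2/T)\}$. Averaging over a typical $\omega'$ bounds the density at $\omega$.

It remains to find such $a$ and $b$. If curve $k+1$ were very low on all of $[T,3T]$, the top curve would have no support there and could not follow the parabola. So a suitable $b$ exists, except with probability $\exp(-\mathrm{const}\cdot T^3)$, and likewise $a$. This takes one resampling and no induction on $k$. The relevant scales are thus $T\approx(\log\eps^{-1})^{1/3}$ and $h\approx(\log\eps^{-1})^{1/2}$, and their product explains the exponent $5/6$.

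Several ingredients are borrowed. The splitting of a curve into a middle piece and two side bridges, and the scale of $T$, come from \cite{CH14,H}. Raising curves at a Gaussian cost in order to secure avoidance is a familiar device; see \cite{CH16,H,D}. That parabolic curvature holds up the lower curves is an idea of \cite{CH14}, as is the comparison with bridges in disjoint corridors; quantitative forms appear in \cite[Proposition 2.7]{H} and \cite{AH}. The step that we have not found elsewhere is the exchange of the entire increment, inequality \eqref{e.harnack}. No result of \cite{CHH}, \cite{H} or \cite{D} is used in our proofs.

\subsection{Organization of the article}

Section~\ref{s.setup} gives the definitions and the general statements. Section~\ref{s.framework} derives all the theorems from two propositions, which are proved in Sections~\ref{s.density} and~\ref{s.fav}.

\section{Notation and setup}\label{s.setup}

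\subsection{Brownian Gibbs and regular ensembles}

All Brownian motions and bridges have rate one. We put $Q(x)=2^{-1/2}x^2$ and write $\|\cdot\|$ for the supremum norm. If $\beta$ is a Brownian bridge of duration $\ell$ from $0$ to $0$, the reflection principle gives, for $u>0$,
\begin{equation}\label{e.reflection}
\B(\|\omega\|\ge u)\le2e^{-u^2/(4d)}\qquad\text{and}\qquad\PP(\|\beta\|\ge u)\le2e^{-2u^2/\ell}.
\end{equation}

Let $f:[a,b]\to\R$ be continuous, and let $\bar p,\bar q\in\R^k$ satisfy $p_1>\dots>p_k>f(a)$ and $q_1>\dots>q_k>f(b)$. We denote by $\QQ^{[a,b]}_{\bar p,\bar q,f}$ the law of $k$ independent Brownian bridges $B(i,\cdot)$, from $(a,p_i)$ to $(b,q_i)$, conditioned on the positive probability event
\[
\notouch_f=\big\{B(1,x)>\dots>B(k,x)>f(x)\text{ for all }x\in[a,b]\big\}.
\]

\begin{definition}[Brownian Gibbs ensemble]
Let $n\in\N\cup\{\infty\}$, and let $\LL(1,\cdot)>\LL(2,\cdot)>\cdots$ be $n$ random continuous functions on an interval $I$. They form a \emph{Brownian Gibbs ensemble} if the following holds for each finite $k\le n$ and each $[a,b]\subseteq I$. Given the values of $\LL$ off $\{1,\dots,k\}\times(a,b)$, the top $k$ curves on $[a,b]$ have law $\QQ^{[a,b]}_{\bar p,\bar q,f}$, where $p_i=\LL(i,a)$, $q_i=\LL(i,b)$ and $f=\LL(k+1,\cdot)$. (If $k=n$, then $f=-\infty$.)
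\end{definition}

\begin{definition}[Regular ensemble, \cite{H,CHH}]
Let $c,C>0$. A Brownian Gibbs ensemble of $n$ curves on $[-z_n,\infty)$ is \emph{$(c,C)$-regular} if $z_n\ge cn^{1/3}$ and, for all $|x|\le cn^{1/9}$ and $s\ge1$,
\begin{equation}\label{e.regular}
\PP\big(\LL(1,x)+Q(x)\ge s\big)\le Ce^{-cs^{3/2}},\qquad
\PP\big(\LL(1,x)+Q(x)\le-s\big)\le Ce^{-cs^{3/2}}.
\end{equation}
When $n=\infty$, the domain is $\R$ and $x$ is unrestricted.
\end{definition}

The process in Theorem~\ref{t.airy} is the top curve of the parabolic Airy line ensemble. This ensemble is Brownian Gibbs by \cite[Theorem 3.1]{CH14}. Each $\A(x)$ has the GUE Tracy-Widom law, whose upper and lower tails are $\exp\{-(\frac43+o(1))s^{3/2}\}$ and $\exp\{-(\frac1{12}+o(1))s^3\}$; see \cite{RRV}. So the ensemble is regular, with $n=\infty$ and absolute constants $c$ and $C$.

We need one standard tool.

\begin{lemma}[Monotonicity, Lemmas 2.6 and 2.7 of \cite{CH14}]\label{l.monotone}
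Suppose that $p_i\le p_i'$ and $q_i\le q_i'$ for every $i$, and that $f\le f'$. Then $B\sim\QQ^{[a,b]}_{\bar p,\bar q,f}$ and $B'\sim\QQ^{[a,b]}_{\bar p',\bar q',f'}$ can be coupled so that $B(i,x)\le B'(i,x)$ for all $i$ and $x$.
\end{lemma}

\subsection{Main result}

Let $\LL$ be a $(c,C)$-regular ensemble of $n$ curves, and let $k\in\N$, $d\ge1$ and $K\in\R$. We study the increment of curve $k$ on $[K-d,K+d]$, corrected for the slope of the parabola at $K$:
\[
X(x)=\LL(k,K+x)-\LL(k,K-d)+2^{1/2}K(x+d),\qquad x\in[-d,d].
\]

\begin{theorem}\label{t.main}
Let $k<n$ and $\eps\in(0,e^{-1}]$. Suppose that $T$ satisfies
\begin{equation}\label{e.T}
T\ge120kd,\qquad T^3\ge100k^2\log(k/\eps),\qquad cT^3\ge8\log(C/\eps),\qquad|K|+3T\le cn^{1/9}.
\end{equation}
Then, for every Borel set $A\subseteq\CC$ with $\B(A)\le\eps$,
\[
\PP(X\in A)\le\eps\exp\big\{600\,kT\,(d\log\eps^{-1})^{1/2}\big\}.
\]
\end{theorem}

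To state the result in the form given in \cite{CHH}, we recall the constants used there. They are $c_1=2^{-5/2}c\wedge\frac18$, $C_1=140C$, $D_1=D_2$ and, for $k\ge2$,
\begin{gather*}
c_k=\big((3-2^{3/2})^{3/2}2^{-1}5^{-3/2}\big)^{k-1}c_1,\qquad
C_k=\max\Big\{10\cdot20^{k-1}5^{k/2}\big(\tfrac{10}{3-2^{3/2}}\big)^{k(k-1)/2}C,\ e^{c/2}\Big\},\\
D_k=\max\big\{k^{1/3}c_k^{-1/3}(2^{-9/2}-2^{-5})^{-1/3},\ 36(k^2-1),\ 2\big\}.
\end{gather*}
Since $c_k\le c$, these definitions imply that, for all $k\ge1$,
\begin{equation}\label{e.constants}
C_k\ge C,\qquad D_k\ge25k^2,\qquad cD_k^3\ge16k.
\end{equation}
Nothing else about the constants will be needed.

\begin{theorem}[Theorem 3.11 of \cite{CHH}]\label{t.chh}
Suppose that $[K-d,K+d]\subset\frac c2[-n^{1/9},n^{1/9}]$ and $n\ge k\vee(c/3)^{-18}\vee6^{36}$. Let $A\subseteq\CC$ be Borel, and suppose that $\eps=\B(A)>0$ satisfies
\[
\exp\big\{-(c/2\wedge2^{1/2})D_k^{-1}n^{1/12}\big\}\le\eps<e^{-1}\wedge(17C_k)^{-1/k}D_k^{-1}\wedge\exp\big\{-24^6d^6/D_k^3\big\}.
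\]
Then
\[
\PP(X\in A)\le\eps\exp\big\{600\,k\,d^{1/2}D_k(\log\eps^{-1})^{5/6}\big\}\le\eps\exp\big\{4932\,d\,D_k^{5/2}(\log\eps^{-1})^{5/6}\big\}.
\]
\end{theorem}

The bound in \cite{CHH} is the last expression multiplied by a constant.

\section{Proof framework}\label{s.framework}

We first reduce Theorem~\ref{t.main} to the case $K=0$. Replace $\LL(i,x)$ by $\LL(i,K+x)+Q(K+x)-Q(x)$. This translates the ensemble and adds the same affine function to every curve, so the Brownian Gibbs property is preserved. By the last condition in \eqref{e.T}, the new ensemble is defined on $[-3T,3T]$ and satisfies \eqref{e.regular} there. In terms of it,
\[
X=\LL(k,\cdot)-\LL(k,-d).
\]
The two propositions below concern this ensemble, under the hypotheses of Theorem~\ref{t.main}.

\subsection{The favourable event and the two estimates}

Let $\fav$ be the event that
\[
\LL(1,-d)\vee\LL(1,d)\le T^2,\qquad
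\max_{[-3T,-T]}\LL(k+1,\cdot)>-7T^2,\qquad
\max_{[T,3T]}\LL(k+1,\cdot)>-7T^2.
\]
For $\omega\in\CC$, put $h_\omega=\|\omega\|+3d^{1/2}$.

\begin{proposition}[Density bound]\label{p.density}
For every Borel set $A\subseteq\CC$,
\[
\PP(X\in A,\ \fav)\le2\int_Ae^{\Lambda(\omega)}\,\B(\dd\omega),\qquad\text{where}\quad
\Lambda(\omega)=\frac{4kh_\omega(8T^2+h_\omega)}{T-d}.
\]
\end{proposition}

\begin{proposition}[The favourable event is typical]\label{p.fav}
\[
\PP(\fav^c)\le8Ce^{-cT^3/8}+4ke^{-T^3/(100k^2)}.
\]
\end{proposition}

\subsection{Deriving the theorems}

In this subsection, $\lambda=\log\eps^{-1}\ge1$.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Put $\theta=kT(d\lambda)^{1/2}\ge1$ and $r=12(d\lambda)^{1/2}$. We may assume that $600\theta<\lambda$, since otherwise the asserted bound is at least one. With $t=\|\omega\|\vee r$, we have $h_\omega\le5t/4$. Also $T-d\ge5T/6$, so
\begin{equation}\label{e.Lambda}
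\Lambda(\omega)\le48kTt+\frac{15kt^2}{2T}.
\end{equation}
We split the integral in Proposition~\ref{p.density} according to the size of $\|\omega\|$.

Suppose that $\|\omega\|\le r$. The right-hand side of \eqref{e.Lambda} then equals $576\theta+1080\,\theta(d\lambda)^{1/2}T^{-2}$. By \eqref{e.T}, $d\lambda\le T^4/12000$, so $\Lambda(\omega)\le586\theta$. Such paths contribute at most $2\eps e^{586\theta}$.

Suppose that $\|\omega\|>r$. The assumption $600\theta<\lambda$ gives $48kT\le r/(16d)$, and $T\ge120kd$ gives $15k/(2T)\le1/(16d)$. Hence $\Lambda(\omega)\le\xi:=\|\omega\|^2/(8d)$, and $\xi>18\lambda$. By \eqref{e.reflection}, $\B(\xi>s)\le2e^{-2s}$. So these paths contribute at most
\[
2\int_{\{\xi>18\lambda\}}e^\xi\,\dd\B=2e^{18\lambda}\B(\xi>18\lambda)+2\int_{18\lambda}^\infty e^s\,\B(\xi>s)\,\dd s\le8e^{-18\lambda}\le\eps.
\]

Finally, Proposition~\ref{p.fav} and \eqref{e.T} give $\PP(\fav^c)\le12\eps$. Thus $\PP(X\in A)\le2\eps e^{586\theta}+13\eps\le\eps e^{600\theta}$.
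\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.chh}]
We apply Theorem~\ref{t.main} with $T=D_k\lambda^{1/3}$, checking its hypotheses by means of \eqref{e.constants}.
\begin{itemize}
\item The upper bound on $\eps$ gives $T\ge(24d)^2$. As $T\ge D_k\ge25k^2$ too, we have $T^2\ge(120kd)^2$.
\item We have $T^3\ge(25k^2)^3\lambda\ge100k^3\lambda\ge100k^2\log(k/\eps)$.
\item The upper bound on $\eps$ gives $C\le\eps^{-k}$. So $cT^3\ge16k\lambda\ge8\log(C/\eps)$.
\item The lower bound on $\eps$ says that $D_k\lambda\le(c/2\wedge2^{1/2})n^{1/12}$. This implies that $n>k$. Since $n^{1/36}\ge6$, it also implies that $3T\le\frac{3c}2n^{1/12}\le\frac c2n^{1/9}$; and $|K|\le\frac c2n^{1/9}$ by hypothesis.
\end{itemize}
This proves the first inequality. The second holds because $k\le D_k$ and $d\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.airy}]
Let $c$ and $C$ be regularity constants of the parabolic Airy line ensemble, with $C\ge1$. Fix $D\ge5$ such that $cD^3\ge8(1+\log C)$. Since $\lambda>(24d)^3$, the choice $T=D\lambda^{1/3}$ satisfies \eqref{e.T} with $k=1$, $K=0$ and $n=\infty$. So we may take $G=600D$.
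\end{proof}

\section{Proving the density bound}\label{s.density}

The heart of the matter is a statement about avoiding bridges with fixed boundary data. The bound in it does not depend on the lower curve $f$.

\begin{lemma}[Exchange of paths]\label{l.exchange}
Let $M,S>0$, $a\le-d-S$ and $b\ge d+S$. Let $B\sim\QQ^{[a,b]}_{\bar p,\bar q,f}$, and let
\[
\mathsf E=\big\{B(i,-d)-p_i\le M\text{ and }B(i,d)-q_i\le M\text{ for }1\le i\le k\big\}.
\]
Then, for every Borel set $A\subseteq\CC$,
\[
\PP\big(B(k,\cdot)-B(k,-d)\in A,\ \mathsf E\big)\le2\int_A\exp\Big\{\frac{4kh_\omega(M+h_\omega)}S\Big\}\,\B(\dd\omega).
\]
\end{lemma}

\begin{proof}
\emph{Coordinates.} A $k$-tuple $B$ of continuous curves from $\bar p$ to $\bar q$ is in one-to-one correspondence with the following data:
\begin{itemize}
\item the heights $\bar y=(B(i,-d))_{i\le k}\in\R^k$;
\item the increment $\omega=B(k,\cdot)-B(k,-d)\in\CC$ of curve $k$;
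\item the remainder $\zeta$, which consists of the increments on $[-d,d]$ of the other $k-1$ curves, and of the $2k$ side bridges obtained by restricting each curve to $[a,-d]$ and to $[d,b]$ and subtracting the chord.
\end{itemize}
Let $m$ be the law of $\zeta$ when its components are independent Brownian motions and Brownian bridges.

For an unconditioned Brownian bridge on $[a,b]$, the values at $-d$ and $d$ have density proportional to a product of three heat kernels. Given these values, the three pieces of the path are independent bridges. The middle kernel and the middle bridge together make up the measure $\B$. It follows that $\QQ^{[a,b]}_{\bar p,\bar q,f}$ has density
\begin{equation}\label{e.F}
F(\bar y,\omega,\zeta)=\frac1Z\,\one_{\notouch_f}\exp\bigg\{-\sum_{i=1}^k\bigg(\frac{(B(i,-d)-p_i)^2}{2(-d-a)}+\frac{(B(i,d)-q_i)^2}{2(b-d)}\bigg)\bigg\}
\end{equation}
with respect to $\dd\bar y\,\B(\dd\omega)\,m(\dd\zeta)$, where $Z$ is a constant. Put
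\[
\rho(\omega)=\iint F\,\dd\bar y\,m(\dd\zeta)\qquad\text{and}\qquad\rho_{\mathsf E}(\omega)=\iint\one_{\mathsf E}\,F\,\dd\bar y\,m(\dd\zeta).
\]
Then $\int\rho\,\dd\B=1$, and the probability to be bounded is $\int_A\rho_{\mathsf E}\,\dd\B$.

\smallskip
\emph{The exchange.} Fix $\omega,\omega'\in\CC$ and $h\ge\|\omega-\omega'\|$, and let $\bar v=(2h,\dots,2h,h)\in\R^k$. Let $B$ and $B'$ have coordinates $(\bar y,\omega,\zeta)$ and $(\bar y+\bar v,\omega',\zeta)$, and put $\Delta_i=B'(i,\cdot)-B(i,\cdot)$. On $[-d,d]$ we have $\Delta_i=2h$ for $i<k$, and $\Delta_k=h+\omega'-\omega$. On each side interval, $\Delta_i$ is affine and vanishes at the outer endpoint. Therefore
\[
2h\ge\Delta_1\ge\dots\ge\Delta_k\ge0\qquad\text{on }[a,b].
\]
In particular, if $B\in\notouch_f$, then $B'\in\notouch_f$.

Suppose that $B\in\mathsf E$. In passing from $B$ to $B'$, each of the $2k$ squares in \eqref{e.F} changes from $w^2$ to $(w+\Delta)^2$, for some $w\le M$ and $\Delta\in[0,2h]$. It thus increases by at most $4h(M+h)$. Each denominator is at least $2S$. Hence
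\[
(\one_{\mathsf E}F)(\bar y,\omega,\zeta)\le e^{4kh(M+h)/S}\,F(\bar y+\bar v,\omega',\zeta).
\]
Integrating over $\bar y$ and $\zeta$, and using the translation invariance of Lebesgue measure, we find that
\begin{equation}\label{e.harnack}
\rho_{\mathsf E}(\omega)\le e^{4kh(M+h)/S}\rho(\omega')\qquad\text{whenever }\|\omega-\omega'\|\le h.
\end{equation}

\smallskip
\emph{Averaging.} Take $h=h_\omega$, and integrate \eqref{e.harnack} against $\B(\dd\omega')$ over the set $\{\|\omega'\|\le3d^{1/2}\}$. By \eqref{e.reflection}, this set has measure at least $1-2e^{-9/4}>\frac12$. Since $\int\rho\,\dd\B=1$, we obtain $\rho_{\mathsf E}(\omega)\le2\exp\{4kh_\omega(M+h_\omega)/S\}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.density}]
Fix an enumeration of the rationals. For rationals $a\in[-3T,-T]$ and $b\in[T,3T]$, let $\mathsf G_{a,b}$ be the event that $a$ and $b$ are the first rationals in their respective intervals at which $\LL(k+1,\cdot)>-7T^2$. These events are disjoint and are determined by curve $k+1$. By continuity, they cover $\fav$.

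On $\fav\cap\mathsf G_{a,b}$, the ordering of the curves gives, for $i\le k$,
\[
\LL(i,-d)-\LL(i,a)\le\LL(1,-d)-\LL(k+1,a)\le8T^2,
\]
and likewise $\LL(i,d)-\LL(i,b)\le8T^2$. Now condition on $\LL$ off $\{1,\dots,k\}\times(a,b)$. The Brownian Gibbs property and Lemma~\ref{l.exchange}, with $M=8T^2$ and $S=T-d$, show that
\[
\PP(X\in A,\ \fav\cap\mathsf G_{a,b})\le\PP(\mathsf G_{a,b})\cdot2\int_Ae^{\Lambda}\,\dd\B.
\]
Summing over $a$ and $b$ completes the proof.
\end{proof}

\section{The probability of the favourable event}\label{s.fav}

\begin{proof}[Proof of Proposition~\ref{p.fav}]
Let $\delta=Ce^{-cT^3/8}$, which is the bound in \eqref{e.regular} for $s=T^2/4$. Each of the events $\{\LL(1,\pm d)>T^2\}$ has probability at most $\delta$. So it is enough to show that
\begin{equation}\label{e.oneside}
\PP\Big(\max_{[T,3T]}\LL(k+1,\cdot)\le-7T^2\Big)\le3\delta+2ke^{-T^3/(100k^2)};
\end{equation}
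the same argument, reflected, applies to $[-3T,-T]$.

Let $g$ be the affine function that agrees with $-Q+T^2/4$ at $T$ and at $3T$. Define
\[
\low=\big\{\LL(1,T)\le g(T),\ \ \LL(1,3T)\le g(3T),\ \ \LL(k+1,\cdot)\le g\text{ on }[T,3T]\big\}.
\]
On $[T,3T]$ we have $g\ge-Q(3T)>-7T^2$. Hence the probability in \eqref{e.oneside} is at most $2\delta+\PP(\low)$.

Put $u=T^2/(10k)$, and condition on $\LL$ off $\{1,\dots,k\}\times(T,3T)$. This determines whether $\low$ occurs. If it does, then by Lemma~\ref{l.monotone} the top $k$ curves on $[T,3T]$ are stochastically dominated by bridges $B(1,\cdot),\dots,B(k,\cdot)$ conditioned on $\notouch_g$, where the endpoints of $B(i,\cdot)$ lie on the line
\[
g_i=g+\big(2(k-i)+1\big)u.
\]
Consider the event that $\|B(i,\cdot)-g_i\|<u$ for every $i$. By \eqref{e.reflection}, its probability for unconditioned bridges is at least $1-2ke^{-u^2/T}$. It is contained in $\notouch_g$, so the conditioning can only increase its probability. It also implies that $B(1,2T)<g(2T)+2ku$. Thus
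\begin{equation}\label{e.flat}
\PP\big(\low,\ \LL(1,2T)>g(2T)+T^2/5\big)\le2ke^{-u^2/T}=2ke^{-T^3/(100k^2)}.
\end{equation}
On the other hand, since $2^{-1/2}>7/10$,
\[
g(2T)+T^2/5=-Q(2T)+\big(\tfrac14+\tfrac15-2^{-1/2}\big)T^2\le-Q(2T)-T^2/4.
\]
So \eqref{e.regular} gives $\PP\big(\LL(1,2T)\le g(2T)+T^2/5\big)\le\delta$. Together with \eqref{e.flat}, this shows that $\PP(\low)\le\delta+2ke^{-T^3/(100k^2)}$, and \eqref{e.oneside} follows.
\end{proof}

\end{document}
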